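\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\usepackage{thm-restate}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that products of paths are resistance nonnegative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C75; Secondary 05C05, 05C42, 05C76}
\keywords{resistance curvature, random spanning tree, grid graph, Cartesian product}

\begin{document}

\begin{abstract}
A graph is resistance nonnegative (RN) if its edges can be given positive weights so that no vertex has negative resistance curvature.
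Agrahari, Bibby, Boros, Garcia, Heidercheidt, and Wang settled a conjecture of Devriendt by showing that every Cartesian product of paths is RN.
We give a short proof of this theorem from the definitions.
Choose a corner at random, and join every other vertex to a random neighbor closer to that corner.
Each edge is equally likely to be used in either direction, so all expected degrees in the resulting tree are at most two.
The argument extends to products of arbitrary RN graphs.
We also give short proofs, without computer assistance, of the same authors' theorems on traceability and toughness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several notions of curvature have been carried from Riemannian geometry to graphs, among them those of Forman~\cite{Forman}, Ollivier~\cite{Ollivier}, and Lin, Lu, and Yau~\cite{LLY}.
This paper concerns the resistance curvature of Devriendt and Lambiotte~\cite{DL}, which comes from electrical networks and can be defined through random spanning trees.

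All graphs are finite, simple, and connected.
Write $\cT(G)$ for the set of spanning trees of $G=(V,E)$, viewed as sets of edges.
Positive edge weights $c=(c_e)_{e\in E}$ define a distribution $\mu_c$ on $\cT(G)$, with $\mu_c(T)$ proportional to $\prod_{e\in T}c_e$.
The \emph{relative resistance} of an edge $e$ and the \emph{resistance curvature} of a vertex $v$ are
\[
  r_e(c):=\Pr_{\mu_c}(e\in T),
  \qquad
  p_v(c):=1-\frac12\sum_{e\ni v}r_e(c)=1-\frac12\,\bbE_{\mu_c}\deg_T(v).
\]
The curvatures sum to $1$, because a spanning tree has $|V|-1$ edges.
The graph is \emph{resistance nonnegative} (RN) if some $c$ makes all of them nonnegative, and \emph{resistance positive} (RP) if some $c$ makes all of them positive.

Devriendt~\cite{Devriendt} introduced these classes.
He conjectured that the grid $P_m\times P_n$ is always RN~\cite[Conjecture~6.8]{Devriendt}, where $P_n$ is the $n$-vertex path and $\times$ is the Cartesian product, and he posed the following more general question.

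\begin{question}[{\cite[Question~6.9]{Devriendt}}]
Is every finite Cartesian product of paths RN?
\end{question}

Agrahari, Bibby, Boros, Garcia, Heidercheidt, and Wang~\cite[Theorem~7]{ABBGHW} showed that the answer is yes.
Our main purpose is to give a simpler proof of their theorem.

\begin{restatable}{theorem}{gridthm}\label{thm:grid}
The product $P_{n_1}\times\cdots\times P_{n_d}$ is RN for every choice of positive integers $d,n_1,\ldots,n_d$.
\end{restatable}

The proof in~\cite{ABBGHW} starts from Devriendt's criterion, which asks for a point in the relative interior of the spanning tree polytope with all degrees at most $2$.
It describes this interior by inequalities and builds a family of Hamiltonian paths by recursion on $d$.
It then shows that the family is \emph{sprawling}, a condition that involves every connected proper vertex subset.
Guo, Sun, and Yang~\cite{GSY} have also proved the theorem, by verifying the criterion at an explicitly constructed average point.

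We use neither Hamiltonian paths nor induction, and we check no inequalities over vertex subsets.
Instead, every vertex other than a randomly chosen corner points to a random neighbor closer to that corner.
The two orientations of an edge are equally likely, which gives the degree bound.
Redirecting one arrow exchanges two adjacent edges, and this replaces the verification that the point is interior.

Two ingredients are known.
The passage from a random tree to edge weights (Lemma~\ref{lem:weights}) is a special case of a theorem of Devriendt, on which the earlier proofs also rest; we prove it in full.
For a fixed corner and $d=2$, our random tree is the ``binary tree'' maze~\cite{Buck}, a finite version of Scheidegger's river network~\cite{Scheidegger}.
Our contribution is to observe that this tree, with a random corner, proves Theorem~\ref{thm:grid} in every dimension.

Guo, Sun, and Yang~\cite[Section~5]{GSY} ask for conditions under which products of more general graphs are RN or RP.
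The same construction provides one.

\begin{restatable}{theorem}{productthm}\label{thm:product}
A Cartesian product of RN graphs is RN, and a Cartesian product of RP graphs is RP.
\end{restatable}

We also revisit two other results of~\cite{ABBGHW}.
A graph is \emph{traceable} if it has a Hamiltonian path.
Thomassen~\cite{Thomassen} constructed a nontraceable graph $T_{34}$ on $34$ vertices such that $T_{34}-v$ is traceable for every vertex $v$.
In~\cite[Theorem~5]{ABBGHW}, this graph is shown to be RP by means of a numerical certificate and a computer search over cuts.
Thomassen's property alone turns out to be enough.

\begin{restatable}{theorem}{hypothm}\label{thm:hypo}
If $G$ has at least three vertices and $G-v$ is traceable for every vertex $v$, then $G$ is RP.
In particular, $T_{34}$ is a nontraceable RP graph.
\end{restatable}

A graph $G$ is \emph{$1$-tough} if $G-S$ has at most $|S|$ components for every nonempty $S\subseteq V$.
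The next result is~\cite[Theorem~4]{ABBGHW}, which refuted a conjecture of Fiedler~\cite{Fiedler}.
Here we keep the original examples and only shorten their verification.

\begin{restatable}{theorem}{toughthm}\label{thm:tough}
There are $1$-tough graphs of every order $n\ge9$ that are not RN.
\end{restatable}

\subsection*{Organization}
Section~\ref{sec:weights} contains the only lemma.
In Section~\ref{sec:products} we prove Theorem~\ref{thm:grid} and then extend the argument to Theorem~\ref{thm:product}.
Theorems~\ref{thm:hypo} and~\ref{thm:tough} are proved in Section~\ref{sec:other}.
The proof of Theorem~\ref{thm:grid} uses none of the other theorems.

\section{From Random Trees to Edge Weights}\label{sec:weights}

For $w\in\bbR^E$ and $S\subseteq E$, put $w(S):=\sum_{e\in S}w_e$.
The lemma below is contained in~\cite[Section~2]{Devriendt}, since its hypothesis makes the distribution of $T$ nonseparable in the sense of that paper.
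We give the standard argument from the theory of maximum-entropy distributions; compare~\cite{AGMOS}.

\begin{lemma}[Devriendt~\cite{Devriendt}]\label{lem:weights}
Let $T$ be a random spanning tree of $G=(V,E)$, with any distribution.
Suppose that
\begin{equation}\label{eq:star}
  \text{if $w\in\bbR^E$ and $w(T)$ is almost surely constant, then all the $w_e$ are equal.}\tag{$*$}
\end{equation}
Then there are positive weights $c$ with $r_e(c)=\Pr(e\in T)$ for all $e\in E$, and hence with $p_v(c)=1-\frac12\bbE\deg_T(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
For $w\in\bbR^E$, let
\[
  F(w):=\sum_{S\in\cT(G)}\exp\bigl(w(S)-\bbE\,w(T)\bigr).
\]
All spanning trees have the same size, so $F$ is unchanged when a common constant is added to the $w_e$.
Thus $F$ takes all its values on the subspace $W:=\{w:w(E)=0\}$.
If $w\in W$ is nonzero, then~\eqref{eq:star} gives $\max_S w(S)-\bbE\,w(T)>0$.
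By homogeneity and compactness of the unit sphere, this difference is at least $\delta\|w\|$ on $W$ for some $\delta>0$.
Hence $F(w)\ge\exp(\delta\|w\|)$ on $W$, and $F$ has a global minimum.
At a minimizer $w$, the equation $\partial F/\partial w_e=0$ gives
\[
  \sum_{S\ni e}\exp w(S)=\Pr(e\in T)\sum_{S}\exp w(S).
\]
So the weights $c_e:=\exp w_e$ have the required property.
\end{proof}

\section{Cartesian Products}\label{sec:products}

We begin with the main theorem, whose statement we repeat.

\gridthm*

\begin{proof}
Factors $P_1$ may be dropped.
A path is RN, since it is its own only spanning tree and has maximum degree at most $2$.
So assume that $d\ge2$ and that every $n_i\ge2$.
The vertices are the tuples $v=(v_1,\ldots,v_d)$ with $1\le v_i\le n_i$, and an edge has \emph{direction} $i$ if its ends differ in coordinate $i$.

\smallskip\noindent\emph{The tree.}
Choose a corner $\rho\in\{1,n_1\}\times\cdots\times\{1,n_d\}$ uniformly at random.
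Given $\rho$, each vertex $v\ne\rho$ independently and uniformly picks one of the coordinates in which it differs from $\rho$.
Moving that coordinate one step toward $\rho$ gives a neighbor $u$, and we draw an arrow $v\to u$; see Figure~\ref{fig:tree}.
There are $|V|-1$ arrows, and they lead from every vertex to $\rho$, so they form a spanning tree $T$.

\smallskip\noindent\emph{Expected degrees.}
Let $uv$ be an edge of direction $i$ with $v_i=u_i+1$.
Let $k$ be the number of indices $j\ne i$ for which $\rho_j$ differs from $u_j=v_j$; this number is independent of $\rho_i$.
The arrow $u\to v$ occurs exactly when $\rho_i=n_i$ and $u$ picks $i$ among its $k+1$ options.
The arrow $v\to u$ occurs exactly when $\rho_i=1$ and $v$ picks $i$ among its $k+1$ options.
Therefore
\[
  \Pr(u\to v)=\frac12\,\bbE\Bigl[\frac1{k+1}\Bigr]=\Pr(v\to u).
\]
So at each vertex the expected numbers of incoming and outgoing arrows agree.
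Every vertex but $\rho$ has one outgoing arrow, and $\rho$ has none.
Thus
\begin{equation}\label{eq:degree}
  \bbE\deg_T(v)=2\Pr(\rho\ne v)\qquad(v\in V).
\end{equation}

\smallskip\noindent\emph{Condition~\eqref{eq:star}.}
Suppose that $w(T)$ is almost surely constant, and let $vu$ and $vu'$ be edges of different directions.
For a suitable corner, both $v\to u$ and $v\to u'$ are available to $v$.
Switching between them while keeping all other arrows fixed shows that $w_{vu}=w_{vu'}$.
Two edges of the same direction at $v$ can both be compared with an edge of another direction, as $d\ge2$.
So $w$ is constant on the edges at each vertex, and by connectivity it is constant on $E$.

\smallskip
By Lemma~\ref{lem:weights} and~\eqref{eq:degree}, there are positive weights $c$ with $p_v(c)=\Pr(\rho=v)\ge0$ for every $v$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.9,>=stealth]
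  \draw[gray!40] (1,1) grid (5,3);
  \foreach \x/\y in {2/1,3/1,4/1,5/1,2/2,4/2,3/3,4/3}
    {\draw[->,very thick,shorten >=3pt] (\x,\y)--(\x-1,\y);}
  \foreach \x/\y in {1/2,3/2,5/2,1/3,2/3,5/3}
    {\draw[->,very thick,shorten >=3pt] (\x,\y)--(\x,\y-1);}
  \foreach \x in {1,...,5} {\foreach \y in {1,2,3} {\fill (\x,\y) circle (2.2pt);}}
  \node[left] at (0.95,1) {$\rho$};
\end{tikzpicture}
\caption{One outcome of the random tree in $P_5\times P_3$.}
\label{fig:tree}
\end{figure}

\begin{example}
When all $n_i\ge2$, the weights just obtained have curvature $2^{-d}$ at each corner and $0$ elsewhere.
For $d=2$, the relative resistances are $3/4$ on the boundary cycle and $1/2$ on the other edges.
This is the point obtained in~\cite{ABBGHW} by averaging four Hamiltonian paths, now written as an average of trees that are related by single exchanges.
\end{example}

The choice of $\rho_i$ above follows the curvature of the path, which is $1/2$ at each end.
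This indicates how to treat other factors.

\productthm*

\begin{proof}
Let $G=G_1\times\cdots\times G_d$, where $G_i$ has weights $c^i$ with curvatures $p^i_a\ge0$.
We may assume that $d\ge2$ and that each factor has an edge.
Choose a root $\rho_i$ from the probability distribution $p^i$ and a tree $T_i$ from $\mu_{c^i}$, making all $2d$ choices independently, and orient $T_i$ toward $\rho_i$.
A vertex $a$ of $T_i$ has expected degree $2(1-p^i_a)$ and expected outdegree $1-p^i_a$, so its expected indegree and outdegree agree.

Each vertex $v\ne\rho:=(\rho_1,\ldots,\rho_d)$ now picks a coordinate $i$ as before, and moves it along the arrow of $T_i$ leaving $v_i$.
This again gives a spanning tree $T$ of $G$.
Fix $v$ and $i$, and let $k$ count the indices $j\ne i$ with $\rho_j\ne v_j$.
The probability of an arrow of direction $i$ into or out of $v$ is $\bbE[1/(k+1)]$ times that of the corresponding arrow in $T_i$.
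So the expected indegree and outdegree of $v$ agree, and~\eqref{eq:degree} holds.

The earlier proof of~\eqref{eq:star} applies once we know that, for any adjacent vertices $a,b$ of $G_i$, the arrow $a\to b$ occurs in $T_i$ with positive probability.
Let $C$ be the vertex set of the component of $G_i-a$ containing $b$.
Every spanning tree of $G_i$ induces a tree on $C\cup\{a\}$, so its degrees on $C$ sum to at most $2|C|-1$.
Hence $p^i_z>0$ for some $z\in C$.
Take a path from $a$ to $z$ that starts with $ab$, and extend it to a spanning tree.
This tree, rooted at $z$, has positive probability and contains $a\to b$.

Lemma~\ref{lem:weights} now gives weights $c$ with $p_v(c)=\Pr(\rho=v)=\prod_i p^i_{v_i}$, which proves both assertions.
\end{proof}

\section{Traceability and Toughness}\label{sec:other}

The next proof also obtains~\eqref{eq:star} by reattaching a single vertex.

\hypothm*

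\begin{proof}
For each vertex $v$, fix a Hamiltonian path $H_v$ of $G-v$.
For each neighbor $u$ of $v$, the spanning tree $T_{v,u}:=H_v+vu$ satisfies
\begin{equation}\label{eq:step}
  2-\deg_{T_{v,u}}(z)=\one[z=v]-\one[z=u]+\one[z\text{ is an end of }H_v]\qquad(z\in V).
\end{equation}
Fix a vertex $a$ and an end $b$ of $H_a$.
For each vertex $s$, choose a walk from $s$ to $b$ that traverses every edge in both directions, and sum~\eqref{eq:step} over its steps $(v,u)$.
The first two terms telescope to $\one[z=s]-\one[z=b]$.
The last term contributes at least $\one[z=b]$, since some step leaves $a$.
So the sum is at least $\one[z=s]$.

Now pick $(v,u)$ uniformly among the steps of all these $|V|$ walks, counted with multiplicity, and let $T:=T_{v,u}$.
Then $\bbE\deg_T(z)<2$ for every $z$.
Every $T_{v,u}$ has positive probability, and $w(T_{v,u})-w(T_{v,u'})=w_{vu}-w_{vu'}$, so~\eqref{eq:star} follows from connectivity.
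By Lemma~\ref{lem:weights}, $G$ is RP.
\end{proof}

Finally, we turn to toughness.
The graphs and the degree count below are those of~\cite[Section~3]{ABBGHW}.
We apply the count to individual trees, as in~\cite[Section~4]{Wang}, so that no polytope is needed.

\toughthm*

\begin{proof}
Form $G$ by joining a new vertex $a$ to the four vertices of $K_4$ by internally disjoint paths of length at least $2$.
The lengths can be chosen to give any order $n\ge9$.

The neighborhood of any vertex other than $a$ is a union of two cliques.
Deleting such a vertex from an induced subgraph therefore increases the number of components by at most one.
Given a nonempty set $S$, delete its vertices one at a time, beginning with $a$ if $a\in S$.
Since $G$ is $2$-connected, the first deletion leaves one component.
Hence $G-S$ has at most $|S|$ components, and $G$ is $1$-tough.

Let $N$ consist of the four neighbors of $a$, each of which has degree $2$.
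Every spanning tree $T$ satisfies $\sum_{u\in N}\deg_T(u)\le\deg_T(a)+4$.
The inequality is strict if $T$ omits an edge that meets $N$ but not $a$, and such a tree exists because $G$ has no bridge.
Taking expectations under any $\mu_c$ gives
\[
  \sum_{u\in N}p_u(c)>1+p_a(c).
\]
As the curvatures sum to $1$, they cannot all be nonnegative.
\end{proof}

\end{document}
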